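# Fatou's theorem in the Drury–Arveson space: optimal approach regions and a strong capacitary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Hartz proved that functions in the Drury–Arveson space $H^2_d$ have Korányi limits outside a set of capacity zero, by means of a weak-type maximal inequality. We determine all unitarily invariant approach regions for which this convergence theorem holds. They include regions contained in no Korányi region. We replace the weak-type inequality by an optimal strong-type inequality, with constants independent of $d\le\infty$. We also extend the convergence theorem to every unitarily invariant kernel with non-negative real part. The strong-type inequality comes from a capacitary inequality valid in every normalized complete Pick space, which characterizes the Carleson measures of these spaces with an absolute constant.

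## 1. Introduction

### 1.1. Setting

Let $1\le d\le\infty$. Let $\mathbb B$ and $\mathbb S$ be the open unit ball and the unit sphere of $\mathbb C^d$, where $\mathbb C^\infty=\ell^2$ has the norm topology. Write $\mathbb D$ and $\mathbb T$ for the unit disc and circle. An *invariant space* is a reproducing kernel Hilbert space $\mathcal H$ on $\mathbb B$ with kernel
$$K(z,w)=\Phi(\langle z,w\rangle),\qquad \Phi(\lambda)=\sum_{n\ge0}a_n\lambda^n\quad(\lambda\in\mathbb D),\qquad a_0=1,\ a_n\ge0 .$$
We always assume $u:=\operatorname{Re}\Phi\ge0$, and write $k=\operatorname{Re}K$ and $K_w=K(\cdot,w)$. The Drury–Arveson space $H^2_d$ corresponds to $\Phi(\lambda)=1/(1-\lambda)$.

A kernel on a set $X$ is a *normalized complete Pick kernel* if
$$K(x,y)=\frac1{1-\langle b(x),b(y)\rangle},$$
where $b$ maps $X$ into the open unit ball of a Hilbert space and $b(x_0)=0$ for some $x_0$; see [AM]. Such a kernel has positive real part. The kernel of $H^2_d$ is the basic example.

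We use the capacity of [CH]. For a finite, compactly supported positive measure $\mu$ on $\mathbb S$, with total mass $|\mu|$, put
$$\mathcal E(\mu)=\lim_{r\uparrow1}\iint k(r\zeta,r\eta)\,d\mu(\zeta)\,d\mu(\eta).$$
The integral increases with $r$, because each kernel $\langle\zeta,\eta\rangle^n$ is positive semidefinite. For $E\subset\mathbb S$ put
$$\operatorname{cap}(E)=\sup_{\mu\neq0}\frac{|\mu|^2}{\mathcal E(\mu)}=\sup_\mu\big(2|\mu|-\mathcal E(\mu)\big),$$
where $\mu$ has compact support in $E$. The outer capacity $\operatorname{cap}^*(E)$ is the infimum of $\operatorname{cap}(U)$ over open subsets $U$ of $\mathbb S$ containing $E$. For $g:\mathbb S\to[0,\infty]$ put
$$\|g\|_{\rm cap}^2=\int_0^\infty\operatorname{cap}^*\{g>t\}\,d(t^2).$$

An *approach system* is a family of sets $\Omega(\zeta)\subset\mathbb B$, $\zeta\in\mathbb S$, such that:

- $\Omega(V\zeta)=V\Omega(\zeta)$ for every unitary $V$;
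- $\zeta\in\overline{\Omega(\zeta)}$, and every sequence $z_n\in\Omega(\zeta)$ with $|z_n|\to1$ converges to $\zeta$.

Its maximal function is $M_\Omega f(\zeta)=\sup_{\Omega(\zeta)}|f|$. The standard examples are the Korányi regions
$$D_\alpha(\zeta)=\{z:|1-\langle z,\zeta\rangle|<\tfrac\alpha2(1-|z|^2)\},\qquad\alpha>1.$$
A Korányi limit is a limit within every $D_\alpha(\zeta)$.

### 1.2. Previous results

For $d<\infty$, Chalmoukis and Hartz [CH, Theorems 1.1 and 4.1] proved
$$\operatorname{cap}^*\{M_{D_\alpha}f>t\}\le C_\alpha\|f\|^2/t^2\qquad(f\in H^2_d).\tag{1}$$
They deduced that $f$ has Korányi limits outside a set of outer capacity zero. They also showed that for each compact set of capacity zero, some $f$ tends radially to infinity on that set.

For the standard weighted Dirichlet spaces, where $\operatorname{Re}K\approx|K|$, the convergence theorem goes back to Beurling [B] and Ahern–Cohn [AC]; see also [CV]. For a general invariant space with $\operatorname{Re}K\ge0$, [CH, Theorem 5.2] gives only convergence in capacity of the dilates of $f$, with pointwise convergence along a subsequence of radii.

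Nagel and Stein [NS] found that the classical almost-everywhere Fatou theorem holds in certain regions larger than cones, and characterized these regions. Sueiro [Su] extended their work to Poisson–Szegő integrals. In these results the exceptional sets have measure zero, which is much weaker than having $H^2_d$-capacity zero when $d\ge2$.

Strong capacitary inequalities for classical potentials are due to Maz'ya, Adams and Hansson; see [AH, Chapter 7]. They underlie Stegenga's description [St] of Carleson measures for the Dirichlet space. For $H^2_d$ with $d<\infty$, Carleson measures were characterized by testing conditions, with constants depending on $d$, in [ARS], [T] and [VW].

### 1.3. New results

For an approach system $\Omega$, the set $\Lambda=\{\langle z,\zeta\rangle:z\in\Omega(\zeta)\}\subset\mathbb D$ does not depend on $\zeta$. Put
$$\Theta(\delta)=\{\lambda/|\lambda|:\lambda\in\Lambda\setminus\{0\},\ 1-|\lambda|\le\delta\}.$$
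Call $\Omega$ *admissible* if there are $A\ge1$ and $N\in\mathbb N$ such that:

- **(A1)** $1-|\langle z,\zeta\rangle|^2\le A(1-|z|^2)$ for all $z\in\Omega(\zeta)$;
- **(A2)** for each $0<\delta\le1$, the set $\Theta(\delta)$ can be covered by $N$ closed arcs of length $\delta$.

Condition (A2) is a form of the Nagel–Stein cross-section condition. We write $B=(32e^4A\,6^N)^2$.

Korányi regions are admissible: (A1) holds with $A=\alpha$, and $\Theta(\delta)$ lies within distance $(\alpha+1)\delta$ of $1$. Finite unions of admissible systems are admissible. For any sequence $1>\delta_j\downarrow0$, the system
$$\Omega(\zeta)=D_\alpha(\zeta)\cup\{(1-\delta_{j+1})e^{i\delta_j}\zeta:j\ge1\}$$
is admissible, since the new points require at most two more arcs in (A2). If $\delta_j/\delta_{j+1}\to\infty$, these points leave every Korányi region. Their order of tangency to the sphere can be arbitrarily high.

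**Theorem A.** *Let $\mathcal H=H^2_d$, $1\le d\le\infty$. For an approach system $\Omega$, the following are equivalent.*

1. *Every $f\in H^2_d$ has a finite limit at $\zeta$ within $\Omega(\zeta)$, for all $\zeta$ outside a set of outer capacity zero.*
2. *There is $C$ such that $\|M_\Omega f\|_{\rm cap}^2\le C\|f\|^2$ for all $f\in H^2_d$.*
3. *$\Omega$ is admissible.*

*In this case one can take $C=240B$. If $\Omega$ is not admissible, some $f\in H^2_d$ is unbounded in $\Omega(\zeta)$ for every $\zeta$ in a compact set of capacity $1$.*

For $d=1$ this is essentially the theorem of Nagel and Stein. For $d\ge2$ it enlarges the regions in [CH, Theorem 1.1] as far as unitary invariance permits. Assertion 2 improves (1) already for Korányi regions, since it replaces a supremum over $t$ by an integral.

**Theorem B.** *Let $\mathcal H$ be an invariant space with $\operatorname{Re}K\ge0$, and let $\Omega$ be admissible.*

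**(a)** *For $f\in\mathcal H$ and $t>0$,*
$$\operatorname{cap}^*\{M_\Omega f>t\}\le2B\|f\|^2/t^2 .$$
*Outside a $G_\delta$ set of outer capacity zero, $f$ has a finite Korányi limit and the same limit within $\Omega(\zeta)$.*

**(b)** *If $K$ is a complete Pick kernel, then $\|M_\Omega f\|^2_{\rm cap}\le240B\|f\|^2$.*

**(c)** *If $K$ is a complete Pick kernel, $\|g\|_{\rm cap}<\infty$ and $\varepsilon>0$, then some $f\in\mathcal H$ satisfies*
$$\|f\|^2\le854\|g\|^2_{\rm cap}+\varepsilon,\qquad \liminf_{\mathbb B\ni z\to\zeta}\operatorname{Re}f(z)\ge g(\zeta)\quad\text{for every }\zeta\in\mathbb S .$$

**(d)** *There is an invariant space on $\mathbb D$ with $\operatorname{Re}K\geq 0$ for which no inequality $\|M_\Omega f\|_{\rm cap}\le C\|f\|$ holds.*

Part (c) shows that (b) is optimal: every $g$ with $\|g\|_{\rm cap}<\infty$ is dominated by some $M_\Omega f$. Taking $g=\infty\cdot1_E$ extends the sharpness theorem of [CH] to arbitrary sets $E$ of outer capacity zero and to unrestricted approach.

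Part (a) also gives boundary limits in all the pluriharmonic spaces of [CH] whose kernels have non-negative real part. Their elements have the form $f_1+\overline{f_2}$, where $f_1,f_2$ belong to the invariant space whose kernel has the same real part.

The last theorem needs no symmetry or topology. Let $K$ be a reproducing kernel on a set $X$, with $k=\operatorname{Re}K\ge0$ and $K(x,x)>0$ for all $x$. For finitely supported positive measures $\nu,\nu'$ put
$$K\nu=\int K_y\,d\nu(y),\qquad \mathcal E(\nu,\nu')=\iint k\,d\nu\,d\nu',\qquad\mathcal E(\nu)=\mathcal E(\nu,\nu)=\|K\nu\|^2 .$$
For $E\subset X$ define
$$c(E)=\sup_{\nu\ne0}\frac{|\nu|^2}{\mathcal E(\nu)}=\sup_\nu\big(2|\nu|-\mathcal E(\nu)\big),$$
where $\nu$ is positive and finitely supported in $E$.

**Theorem C.** *Let $\mathcal H$ have a normalized complete Pick kernel on a set $X$. Then*
$$\int_0^\infty c\{|f|>t\}\,d(t^2)\le240\|f\|^2\qquad(f\in\mathcal H).\tag{2}$$
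*If $\mu$ is a positive measure on $X$ for which the functions in $\mathcal H$ are measurable, let $[\mu]\in[0,\infty]$ be the least constant such that $\mu(E)\le[\mu]\,c(E)$ for all measurable $E$. Then*
$$[\mu]\le\sup_{\|f\|\le1}\int|f|^2\,d\mu\le240\,[\mu].\tag{3}$$

## 2. Capacity and finite sets

In this section $K$ is any reproducing kernel with $k\ge0$ and $K(x,x)>0$.

**Lemma 1.** *For $f\in\mathcal H$, $t>0$ and finitely supported $\nu\ge0$,*
$$\int|f|\,d\nu\le\sqrt2\,\|f\|\,\mathcal E(\nu)^{1/2},\qquad c\{|f|\ge t\}\le\frac{2\|f\|^2}{t^2},\qquad c\{\operatorname{Re}f\ge t\}\le\frac{\|f\|^2}{t^2}.$$

*Proof.* Choose unimodular numbers $\epsilon_x$ with $\overline{\epsilon_x}f(x)=|f(x)|$, and put $h=\int\epsilon_xK_x\,d\nu(x)$. Then $\int|f|\,d\nu=\langle f,h\rangle$. Since $\overline K$ is positive semidefinite and $k\ge0$,
$$\|h\|^2\le\iint\overline{\epsilon_x}\epsilon_y\,(K+\overline K)(x,y)\,d\nu(x)\,d\nu(y)\le2\mathcal E(\nu).$$
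This proves the first inequality, which implies the second. If $\nu$ is supported in $\{\operatorname{Re}f\ge t\}$, then $t|\nu|\le\operatorname{Re}\langle f,K\nu\rangle\le\|f\|\mathcal E(\nu)^{1/2}$. This proves the third. ∎

**Lemma 2.** *Every finite set $F\subset X$ carries a positive measure $\nu_F$ such that*
$$\operatorname{Re}K\nu_F\ge1\text{ on }F,\qquad|\nu_F|=\mathcal E(\nu_F)=c(F),\qquad\nu_F(E)\le c(E)\text{ for all }E\subset X.$$

*Proof.* Since $\mathcal E(\nu)\ge\sum_xK(x,x)\nu(\{x\})^2$, the functional $2|\nu|-\mathcal E(\nu)$ attains its maximum over positive measures on $F$, say at $\nu_F$. Varying one mass at a time shows that $\operatorname{Re}K\nu_F\ge1$ on $F$, with equality on the support of $\nu_F$. Hence $|\nu_F|=\mathcal E(\nu_F)=c(F)$.

If $\nu'$ is the restriction of $\nu_F$ to $E$, then $\mathcal E(\nu')\le\mathcal E(\nu',\nu_F)=|\nu'|$. Therefore $c(E)\ge2|\nu'|-\mathcal E(\nu')\ge|\nu'|$. ∎

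We also need subadditivity. Since $k\ge0$, we have $\mathcal E(\sum\nu_j)\ge\sum\mathcal E(\nu_j)$. The second formula for $c$ then shows that $c$ is subadditive.

Similarly, let $\mu$ have compact support in a union of open sets $U_j\subset\mathbb S$. A partition of unity writes $\mu$ as a finite sum of positive measures, each compactly supported in one $U_j$. Thus $\operatorname{cap}(\bigcup U_j)\le\sum\operatorname{cap}(U_j)$, and $\operatorname{cap}^*$ is countably subadditive.

## 3. Complete Pick spaces

In this section $K$ is a normalized complete Pick kernel. We derive (2) from bounds on the mutual energies of equilibrium measures. This scheme is known, and was used on the bidisc in [AMPS]. Here the bounds come from an analogue of Kolmogorov's weak-type theorem for conjugate functions. Its proof adapts the classical device of composing a function of positive real part with a Möbius map.

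**Lemma 3.** *For finitely supported $\nu\ge0$ and $t>0$,*
$$c\{|K\nu|\ge t\}\le4|\nu|/t .$$

*Proof.* Fix $y\in X$, and put $v=b(y)$ and $\beta(x)=\langle b(x),v\rangle$. If $P$ is the orthogonal projection onto $v^\perp$, then
$$\big(|v|^2-\beta(x)\overline{\beta(x')}\big)K(x,x')=|v|^2+|v|^2\langle Pb(x),Pb(x')\rangle K(x,x').$$
The right side is positive semidefinite by the Schur product theorem. Hence multiplication by $\beta$ is an operator $M_\beta$ on $\mathcal H$ of norm at most $|v|<1$. Multiplication by $K_y$ is $(I-M_\beta)^{-1}$. This operator has non-negative real part, because $\operatorname{Re}\langle g,(I-M_\beta)g\rangle\ge0$ for all $g$.

Let $h=K\nu$. By the above, $M_h$ is bounded and has non-negative real part, so $tI+M_h$ is invertible. Since $1=K_{x_0}\in\mathcal H$, the functions
$$g=\frac1{t+h},\qquad\varphi=hg=\frac h{t+h}$$
belong to $\mathcal H$. From $1=\varphi+tg$ and $h(x_0)=|\nu|$ we get
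$$\|\varphi\|^2\le\|\varphi\|^2+t\operatorname{Re}\langle M_hg,g\rangle=\operatorname{Re}\langle\varphi,1\rangle=\frac{|\nu|}{t+|\nu|}\le\frac{|\nu|}t.$$
Finally, $2\operatorname{Re}\varphi-1=(|h|^2-t^2)/|t+h|^2$. So $\operatorname{Re}\varphi\ge1/2$ wherever $|h|\ge t$, and Lemma 1 completes the proof. ∎

**Lemma 4.** *Let $F_j\subset X$ be finite sets, indexed by finitely many integers $j$. Then*
$$\mathcal E\Big(\sum_j2^j\nu_{F_j}\Big)\le40\sum_j4^jc(F_j).$$

*Proof.* Let $F,G$ be finite sets and put $E_t=\{\operatorname{Re}K\nu_G\ge t\}$. Lemma 1 gives $c(E_t)\le c(G)/t^2$, and Lemma 3 gives $c(E_t)\le4c(G)/t$. Taking the geometric mean, $c(E_t)\le2c(G)t^{-3/2}$. By Lemma 2,
$$\begin{aligned}\mathcal E(\nu_F,\nu_G)=\int_0^\infty\nu_F(E_t)\,dt&\le\int_0^\infty\min\{c(F),\,2c(G)t^{-3/2}\}\,dt\\&=3\,c(F)^{1/3}(2c(G))^{2/3}\le5\,c(F)^{1/3}c(G)^{2/3}.\end{aligned}$$
Put $s_j=4^jc(F_j)$. For $i<j$, this yields
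$$2^{i+j}\mathcal E(\nu_{F_i},\nu_{F_j})\le5\cdot2^{-(j-i)/3}s_i^{1/3}s_j^{2/3}\le5\cdot2^{-(j-i)/3}\,\frac{s_i+2s_j}3 .$$
The diagonal terms equal $s_j$. Summing gives the result, since $1+10\sum_{m\ge1}2^{-m/3}<40$. ∎

**Lemma 5.** *Let $E_j\subset X$, $j\in\mathbb Z$, satisfy $\sum4^jc(E_j)<\infty$. There is $f\in\mathcal H$ with*
$$\operatorname{Re}f\ge0\text{ on }X,\qquad\operatorname{Re}f\ge2^j\text{ on }E_j,\qquad\|f\|^2\le40\sum_j4^jc(E_j).$$
*Also, for each $E\subset X$ there is $f\in\mathcal H$ with $\operatorname{Re}f\ge1$ on $E$ and $\|f\|^2\le c(E)$.*

*Proof.* The norm bound defines a weakly compact ball, and each pointwise condition defines a weakly closed set. By Lemmas 2 and 4, any finitely many of the conditions are satisfied within this ball by $\sum2^jK\nu_{F_j}$, for suitable finite sets $F_j\subset E_j$. Compactness proves the first assertion.

The second follows in the same way, using $K\nu_F$ for finite $F\subset E$. Here $c(E)\le1$, by Lemma 1 applied to the constant function $1$. ∎

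**Proof of Theorem C.** Choose finite sets $F_j\subset\{|f|>2^j\}$ for finitely many $j$. Put $\nu=\sum2^j\nu_{F_j}$ and $s=\sum4^jc(F_j)$. By Lemmas 1, 2 and 4,
$$s\le\int|f|\,d\nu\le\sqrt2\,\|f\|\,(40s)^{1/2}.$$
Thus $s\le80\|f\|^2$. Taking the supremum over all choices gives
$$\int_0^\infty c\{|f|>t\}\,d(t^2)\le3\sum_{j\in\mathbb Z}4^jc\{|f|>2^j\}\le240\|f\|^2 .$$
This is (2). The upper bound in (3) follows from $\int|f|^2d\mu=\int_0^\infty\mu\{|f|>t\}\,d(t^2)$. The lower bound follows by testing on the functions in the second part of Lemma 5. ∎

## 4. From the ball to the sphere

Let $\mathcal H$ be an invariant space with $u\ge0$, and let $c$ be the associated capacity on $X=\mathbb B$. The *shadow* of a set $G\subset\mathbb B$ is
$$\operatorname{Sh}G=\{\zeta\in\mathbb S:\Omega(\zeta)\cap G\ne\emptyset\}.$$

**Proposition 6.** *If $\Omega$ is admissible, then $\operatorname{cap}^*(\operatorname{Sh}G)\le B\,c(G)$ for every $G\subset\mathbb B$.*

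The proof starts from the $TT^*$ argument of [CH, Section 4], in which a double integral is split according to which point is closer to the sphere. We make two changes. Harnack's inequality replaces the explicit kernel estimates. Also, for tangential regions the argument bounds one region in terms of a larger one, so we iterate it.

Since $u(0)=1$, the harmonic function $u$ is strictly positive. Harnack's inequality gives $|\nabla\log u(x)|\le2/(1-|x|^2)$. Therefore
$$u(x)\le\exp\Big(\frac{2|x-x'|}{1-r}\Big)\,u(x')\qquad(|x|,|x'|\le r<1).\tag{4}$$
Note also that $u(\bar x)=u(x)$. A *simple* function will mean a Borel function with finitely many values.

**Lemma 7.** *Assume (A2). Let $\mu$ be a compactly supported positive measure on $\mathbb S$ with $\mathcal E(\mu)\le1$. For a simple function $\lambda:\operatorname{supp}\mu\to\mathbb D$, put*
$$J(\lambda)=\Big(\iint u\big(\lambda(\zeta)\overline{\lambda(\eta)}\langle\zeta,\eta\rangle\big)\,d\mu(\zeta)\,d\mu(\eta)\Big)^{1/2}.$$
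*If $\lambda$ takes its values in $\Lambda$, then $J(\lambda)\le4e^46^N$.*

*Proof.* **Step 1: a Cauchy–Schwarz bound.** We have $J(\lambda)=\|P_\lambda\|$, where $P_\lambda=\int K_{\lambda(\zeta)\zeta}\,d\mu(\zeta)\in\mathcal H$. For a constant $r\in(0,1)$ we have $\|P_r\|^2\le\mathcal E(\mu)\le1$. Letting $r\to1$ in $\operatorname{Re}\langle P_r,P_\lambda\rangle\le J(\lambda)$ gives
$$\iint u\big(\lambda(\zeta)\langle\zeta,\eta\rangle\big)\,d\mu(\zeta)\,d\mu(\eta)\le J(\lambda).\tag{5}$$
The passage to the limit is valid because $\max|\lambda|<1$.

**Step 2: enlarged regions.** Let $\Theta_n(\delta)$ be the set of products of $n$ elements of $\Theta(\delta)\cup\Theta(\delta)^{-1}\cup\{1\}$. This set increases with $\delta$.

Let $\gamma_1,\dots,\gamma_N$ be the centres of the arcs in (A2). Every element of $\Theta_n(\delta)$ lies within angle $n\delta/2$ of some $\prod\gamma_i^{m_i}$, with integers $|m_i|\le n$. So $\Theta_n(\delta)$ is covered by
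$$L_n=n(2n+1)^N$$
arcs of length $\delta$. We may therefore choose $\omega_{n,l}(\delta)\in\Theta_n(\delta)$, $1\le l\le L_n$, with repetitions allowed, such that every point of $\Theta_n(\delta)$ is within distance $\delta$ of one of them.

Fix $R\in(0,1)$ and put
$$\Lambda_n=\{r\omega:0\le r\le R,\ \omega\in\Theta_n(1-r)\}.$$
Let $J_n$ be the supremum of $J(\lambda)$ over simple functions with values in $\Lambda_n$. Since $u$ is bounded on $\{|x|\le R^2\}$,
$$\sup_nJ_n<\infty.\tag{6}$$
As $\Lambda\cap\{|\lambda|\le R\}\subset\Lambda_1$ and $R$ is arbitrary, it suffices to prove $J_1\le4e^46^N$.

**Step 3: a recursion.** Let $\lambda$ be simple with values in $\Lambda_n$. The functions
$$\lambda_l(\zeta)=\lambda(\zeta)\,\overline{\omega_{n,l}(1-|\lambda(\zeta)|)},\qquad1\le l\le L_n,$$
are simple and take values in $\Lambda_{2n}$.

Suppose that $r=|\lambda(\zeta)|\le r'=|\lambda(\eta)|$. Write $\lambda(\eta)=r'\omega'$, with $\omega'\in\Theta_n(1-r')\subset\Theta_n(1-r)$. For some $l$,
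$$|\lambda(\eta)-\omega_{n,l}(1-r)|\le(1-r')+(1-r)\le2(1-r).$$
The numbers $\lambda(\zeta)\overline{\lambda(\eta)}\langle\zeta,\eta\rangle$ and $\lambda_l(\zeta)\langle\zeta,\eta\rangle$ then have modulus at most $r$ and differ by at most $2(1-r)$. By (4) and the positivity of $u$,
$$u\big(\lambda(\zeta)\overline{\lambda(\eta)}\langle\zeta,\eta\rangle\big)\le e^4\sum_{l=1}^{L_n}u\big(\lambda_l(\zeta)\langle\zeta,\eta\rangle\big).$$
By symmetry, $J(\lambda)^2$ is at most twice the integral of the left side over $\{|\lambda(\zeta)|\le|\lambda(\eta)|\}$. Extend the integral of the right side to all pairs and apply (5). This gives
$$J_n^2\le2e^4L_nJ_{2n}.$$

**Step 4: iteration.** We have $L_{2^j}\le3^N2^{j(N+1)}$. Hence, for every $m$,
$$J_1\le(J_{2^m})^{2^{-m}}\prod_{j=0}^{m-1}\big(2e^43^N2^{j(N+1)}\big)^{2^{-j-1}}.$$
By (6), the first factor has upper limit at most $1$ as $m\to\infty$. Since $\sum_{j\ge0}2^{-j-1}=\sum_{j\ge0}j2^{-j-1}=1$, we obtain $J_1\le2e^43^N2^{N+1}=4e^46^N$. ∎

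**Proof of Proposition 6.** For each $\xi\in\operatorname{Sh}G$ choose $z_\xi\in\Omega(\xi)\cap G$. Write $z_\xi=\lambda_\xi\xi+v$, where $v\perp\xi$ and $\lambda_\xi\in\Lambda$.

If $v\ne0$, the map
$$\tau\mapsto\lambda_\xi\xi+\tau\sqrt{1-|\lambda_\xi|^2}\,v/|v|$$
sends $\mathbb D$ into $\mathbb B$. It takes the value $z_\xi$ at a point $\rho\in(0,1)$ with
$$1-\rho^2=\frac{1-|z_\xi|^2}{1-|\lambda_\xi|^2}\ge\frac1A .$$
The function $k(\cdot,w)$ is positive and harmonic along this disc, and $(1+\rho)/(1-\rho)\le4A$. Harnack's inequality therefore gives $k(z_\xi,w)\le4A\,k(\lambda_\xi\xi,w)$ for all $w\in\mathbb B$. This also holds trivially if $v=0$.

Put $U_\xi=\{\zeta\in\mathbb S:|\zeta-\xi|<(1-|\lambda_\xi|)/4\}$. By (4) and $e^{1/2}<2$,
$$k(z_\xi,w)\le8A\,k(\lambda_\xi\zeta,w)\qquad(\zeta\in U_\xi,\ w\in\mathbb B).\tag{7}$$

The open set $U=\bigcup_\xi U_\xi$ contains $\operatorname{Sh}G$. Let $\mu$ have compact support in $U$, with $\mathcal E(\mu)=1$. Partition its support into finitely many Borel sets, each contained in one $U_\xi$. On that piece put $\psi(\zeta)=z_\xi$ and $\lambda(\zeta)=\lambda_\xi$.

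The measure $\nu=\psi_*\mu$ is finitely supported in $G$. Applying (7) in each variable of the symmetric kernel $k$, and then Lemma 7, we get
$$\mathcal E(\nu)\le(8A)^2J(\lambda)^2\le B.$$
Thus $|\mu|^2=|\nu|^2\le c(G)\mathcal E(\nu)\le B\,c(G)$. Taking the supremum over $\mu$ gives $\operatorname{cap}(U)\le B\,c(G)$. ∎

## 5. Proof of Theorem B(a)–(c)

**Parts (a) and (b).** We have $\{M_\Omega f>t\}=\operatorname{Sh}\{|f|>t\}$. Proposition 6 combined with Lemma 1 gives the inequality in (a). Combined with Theorem C, it gives (b).

For convergence, put
$$o_f(\zeta)=\lim_{\rho\downarrow0}\operatorname{diam}f\big(\{z\in\Omega(\zeta):|z-\zeta|<\rho\}\big).$$
A finite linear combination $h$ of kernel functions is continuous on $\overline{\mathbb B}$, so $o_f\le2M_\Omega(f-h)$. Hence
$$\operatorname{cap}^*\{o_f>t\}\le8B\|f-h\|^2/t^2 .$$
Such functions $h$ are dense in $\mathcal H$. By countable subadditivity, $\operatorname{cap}^*\{o_f>0\}=0$. Wherever $o_f(\zeta)=0$, the function $f$ has a finite limit within $\Omega(\zeta)$.

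Apply this to the admissible systems $\Omega\cup D_m$, $m=2,3,\dots$, and take the union of the exceptional sets. By the definition of outer capacity, this union lies in a $G_\delta$ set of outer capacity zero.

**Part (c).** For $z=r\zeta$, with $0<r<1$ and $\zeta\in\mathbb S$, let $\pi_z$ be the image of the Poisson measure $\frac{1-r^2}{|e^{it}-r|^2}\frac{dt}{2\pi}$ under $t\mapsto e^{it}\zeta$. For open $U\subset\mathbb S$ put
$$\widehat U=\{z\in\mathbb B\setminus\{0\}:\pi_z(U)>1/2\}.$$
If $\zeta\in U$, then $\widehat U$ contains all points of $\mathbb B$ sufficiently close to $\zeta$. We claim that
$$c(\widehat U)\le4\operatorname{cap}(U).\tag{8}$$

Let $\nu\ne0$ be positive and finitely supported in $\widehat U$, and put $\mu=\int\pi_z\,d\nu(z)$. The Poisson formula in each variable gives
$$\iint k(\rho\zeta,\rho\eta)\,d\mu\,d\mu=\iint k(\rho z,\rho w)\,d\nu\,d\nu\qquad(0<\rho<1).$$
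So $\mathcal E(\mu)=\mathcal E(\nu)$. Since $\mu(U)>|\nu|/2$, some compact $F\subset U$ has $\mu(F)>|\nu|/2$. Restricting $\mu$ to $F$ does not increase its energy. Thus $\operatorname{cap}(U)\ge|\nu|^2/(4\mathcal E(\nu))$, which proves (8).

Now $\sum_{j\in\mathbb Z}4^j\operatorname{cap}^*\{g>2^j\}\le\frac43\|g\|^2_{\rm cap}$. Choose open sets $U_j\supset\{g>2^j\}$ with
$$\sum_j4^j\operatorname{cap}(U_j)\le\tfrac43\|g\|_{\rm cap}^2+\varepsilon/640 .$$
Apply Lemma 5 to the sets $\widehat{U_j}$, and let $f$ be twice the resulting function. By (8),
$$\|f\|^2\le640\sum_j4^j\operatorname{cap}(U_j)\le854\|g\|_{\rm cap}^2+\varepsilon.$$
Moreover $\operatorname{Re}f\ge0$, and $\liminf_{z\to\zeta}\operatorname{Re}f(z)\ge2^{j+1}$ whenever $g(\zeta)>2^j$. This proves (c). ∎

## 6. Proof of Theorem A

By Theorem B, assertion 3 implies assertions 1 and 2, with $C=240B$.

Suppose that $\Omega$ is not admissible, and let $e_1$ be the first basis vector. The circle $\mathbb Te_1$ has capacity $1$, because its normalized arc length has energy $1$ and every probability measure has energy at least $a_0=1$.

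**Claim.** *There are sets $G\subset\mathbb B$ with $\mathbb Te_1\subset\operatorname{Sh}G$ and $c(G)$ arbitrarily small.*

Assume the claim, and choose such sets $G_j$ with $c(G_j)\le8^{-j}$ for $j\ge1$. Lemma 5 gives $f\in H^2_d$ with $\operatorname{Re}f\ge2^j$ on $G_j$. For each $\zeta\in\mathbb Te_1$ there are then points $z_j\in\Omega(\zeta)$ with $|f(z_j)|\to\infty$. Since $f$ is bounded on every smaller ball, $|z_j|\to1$, and so $z_j\to\zeta$. Thus assertions 1 and 2 both fail, and the last statement of the theorem holds.

To prove the claim, put
$$Q(w,\delta)=\{z\in\mathbb B:|1-\langle z,w\rangle|\le\delta\}=\{|K_w|\ge1/\delta\}\qquad(w\in\mathbb B).$$
Lemma 3 gives $c(Q(w,\delta))\le4\delta$.

**Case 1: (A1) fails.** There are points $z=\lambda e_1+v\in\Omega(e_1)$, with $0\neq v\perp e_1$, for which $s^2/\delta$ is arbitrarily large, where $s=|v|$ and $\delta=1-|z|^2$. By unitary invariance,
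$$z(t):=e^{it}\lambda e_1+e^{-it|\lambda|^2/s^2}v\in\Omega(e^{it}e_1)\qquad(t\in\mathbb R).$$
The function $\langle z(t),z\rangle=|\lambda|^2e^{it}+s^2e^{-it|\lambda|^2/s^2}$ equals $1-\delta$ at $t=0$, and its first derivative vanishes there. Its second derivative has modulus at most $|\lambda|^2+|\lambda|^4/s^2\le s^{-2}$. Hence
$$|1-\langle z(t),z\rangle|\le2\delta\qquad\text{for }|t|\le s\sqrt\delta .$$

Let $q=\lceil\pi/(s\sqrt\delta)\rceil\le5/(s\sqrt\delta)$, and put $G=\bigcup_{\gamma^q=1}Q(\gamma z,2\delta)$. Every $\omega\in\mathbb T$ has the form $\gamma e^{it}$, with $\gamma^q=1$ and $|t|\le s\sqrt\delta$. Then $\gamma z(t)\in\Omega(\omega e_1)\cap G$. Finally,
$$c(G)\le8\delta q\le40\sqrt\delta/s,$$
which is arbitrarily small.

**Case 2: (A2) fails.** Given an integer $m\ge2$, choose $\delta\in(0,1]$ such that $\Theta(\delta)$ cannot be covered by $m$ arcs of length $\delta$. Let $q=\lceil2\pi/\delta\rceil\le8/\delta$, and let $\Gamma$ be the group of $q$th roots of unity. The closed arcs of length $\delta$ centred at points of $\Gamma$ cover $\mathbb T$. Let $T\subset\Gamma$ consist of the centres of those arcs that meet $\Theta(\delta)$. Then $\#T>m$.

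A standard random covering argument gives a set $Y\subset\Gamma$ that meets every translate $\gamma T$, $\gamma\in\Gamma$, and satisfies
$$\#Y\le q(1+\log m)/m .$$
Indeed, select each element of $\Gamma$ independently with probability $(\log m)/m$. A given translate is missed with probability at most $1/m$. Add one element from each missed translate. The expected size of the resulting set obeys the stated bound.

Put $G=\bigcup_{y\in Y}Q((1-\delta)ye_1,3\delta)$. Given $\omega\in\mathbb T$, choose $\gamma\in\Gamma$ with $|\omega-\gamma|\le\delta/2$, and then $\tau\in T$ with $y=\gamma\tau\in Y$. By the definition of $T$, some $z\in\Omega(e_1)$ has first coordinate satisfying $|z_1-\tau|\le3\delta/2$. Hence $|\omega z_1-y|\le2\delta$, and
$$|1-(1-\delta)\bar y\,\omega z_1|\le3\delta .$$
So $\omega z\in\Omega(\omega e_1)\cap G$. Finally,
$$c(G)\le12\delta\,\#Y\le96(1+\log m)/m,$$
which tends to $0$ as $m\to\infty$. This proves the claim and Theorem A. ∎

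## 7. Proof of Theorem B(d)

Identify $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$, and let $\sigma$ be normalized Lebesgue measure. Every integer $l$ has a unique expansion $\sum_{j\ge0}\epsilon_j3^j$ with $\epsilon_j\in\{-1,0,1\}$. The Riesz product
$$\kappa=\prod_{j\ge0}(1+\cos3^j\phi)$$
is a symmetric probability measure with $\hat\kappa(l)=2^{-\sum|\epsilon_j|}$. Put
$$\Phi(\lambda)=1+2\sum_{l\ge1}\hat\kappa(l)\lambda^l .$$
Then $\operatorname{Re}\Phi$ is the Poisson integral of $\kappa$, so it is positive. Let $\mathcal H$ be the corresponding invariant space.

Give $(\theta,\phi)$ the distribution $\mathbb P=\sigma\otimes\kappa$. Both $\theta$ and $\theta+\phi$ are uniformly distributed. For compact $F\subset\mathbb T$,
$$\mathcal E(1_F\sigma)=\sum_{l\in\mathbb Z}\hat\kappa(l)|\widehat{1_F}(l)|^2=\mathbb P(\theta\in F,\ \theta+\phi\in F).\tag{9}$$

**A central limit theorem.** We follow the method of Salem and Zygmund [SZ]. For $s\in\mathbb C$ put
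$$X_n(\theta)=\sqrt{2/n}\sum_{j=0}^{n-1}\cos3^j\theta,\qquad p_{n,s}(\theta)=\prod_{j=0}^{n-1}\big(1+s\sqrt{2/n}\cos3^j\theta\big).$$
By orthogonality, $\frac1n\sum_{j<n}\cos^2(3^j\theta)\to\frac12$ in $L^2(\sigma)$. Expanding the logarithms shows that, for fixed $s$ and large $n$,
$$p_{n,s}=\exp(sX_n-s^2/2+R_{n,s}),\tag{10}$$
where $R_{n,s}$ is bounded uniformly in $n$ and $\theta$, and tends to $0$ in measure.

For real $a,b$, multiplying out the Fourier series gives
$$\mathbb E\big[p_{n,ia}(\theta)\,p_{n,ib}(\theta+\phi)\big]=\Big(1-\frac{ab}{2n}\Big)^n\to e^{-ab/2}.$$
By (10), the characteristic function of $(X_n(\theta),X_n(\theta+\phi))$ tends to $e^{-(a^2+ab+b^2)/2}$. So this pair converges in distribution to a Gaussian vector $(Z,Z')$ with standard marginals and correlation $1/2$.

The density of $(Z,Z')$ at $(x+a,x+b)$ is a constant multiple of
$$\exp\Big(-\tfrac23\big[x^2+x(a+b)+a^2-ab+b^2\big]\Big).$$
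Dropping the non-negative term $a^2-ab+b^2$ and integrating over $a,b\ge0$ gives
$$\Pr(Z\ge x,\,Z'\ge x)\le Cx^{-2}e^{-2x^2/3}\qquad(x\geq 1).$$
Also, $\Pr(Z\ge x)$ is at least a constant multiple of $x^{-1}e^{-x^2/2}$ for $x\ge1$. Hence there is an absolute constant $c_0>0$ with
$$\frac{\Pr(Z\ge x)^2}{\Pr(Z\ge x,\,Z'\ge x)}\ge c_0e^{-x^2/3}\qquad(x\ge1).\tag{11}$$

**The test functions.** Fix a real $s\ge1$, and define the polynomial
$$f_n(z)=1+2\sum_{l\ge1}\hat p_{n,s}(l)z^l .$$
Then $\operatorname{Re}f_n=p_{n,s}$ on $\mathbb T$, so $M_\Omega f_n\ge p_{n,s}$. Moreover,
$$\|f_n\|^2=\sum_{l\in\mathbb Z}\frac{|\hat p_{n,s}(l)|^2}{\hat\kappa(l)}=\Big(1+\frac{2s^2}n\Big)^n\le e^{2s^2}.$$

Apply $\operatorname{cap}(F)\ge\sigma(F)^2/\mathcal E(1_F\sigma)$ to the compact sets $F=\{p_{n,s}\ge e^{sx-s^2/2}\}$. By (9), (10), the convergence in distribution and (11),
$$\liminf_{n\to\infty}\operatorname{cap}\{p_{n,s}\ge e^{sx-s^2/2}\}\ge c_0e^{-x^2/3}\qquad(x\ge1).$$
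Replacing $>t$ by $\ge t$ does not change the integral defining $\|\cdot\|_{\rm cap}$. Substituting $t=e^{sx-s^2/2}$ and using Fatou's lemma, we obtain
$$\begin{aligned}\liminf_{n\to\infty}\|M_\Omega f_n\|_{\rm cap}^2&\ge2c_0s\int_1^\infty e^{2sx-s^2-x^2/3}\,dx\\&=2c_0s\,e^{2s^2}\int_1^\infty e^{-(x-3s)^2/3}\,dx\ \ge\ c_1s\,e^{2s^2},\end{aligned}$$
with an absolute constant $c_1>0$. Thus $\sup_{f\ne0}\|M_\Omega f\|^2_{\rm cap}/\|f\|^2\ge c_1s$ for every $s\ge1$, so this supremum is infinite. ∎
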